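# Minimax barycentres on Riemannian symmetric spaces: admissibility, proper priors and the dimension at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Gaussian distributions on a Riemannian symmetric space of non-positive curvature, the Riemannian barycentre of a sample is the maximum likelihood estimate of the centre. The present paper asks which estimates are optimal, in mean squared Riemannian distance, when the sample size is fixed. Three results are proved, for non-Euclidean spaces, any dispersion, and any sample size $N\ge 2$. (1) The barycentre is never minimax. It is strictly improved, at every value of the centre, by a posterior barycentre which is both minimax and admissible. (2) The prior behind this estimator can be chosen to be a probability distribution as soon as the *dimension at infinity* of the space is at least five. This covers real, complex, Toeplitz and block-Toeplitz covariance matrices of size at least three. (3) In rank one, no radial probability distribution has a minimax posterior barycentre, however large the dimension. In particular, a symmetric space of non-compact type carries such a distribution if and only if its rank is at least two. The proofs rest on a Hardy inequality in the Weyl chamber and on a rigidity property of least favourable priors.

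## I. Introduction

The Riemannian barycentre is a standard way of averaging covariance matrices, with or without additional structure. Said, Hajri, Bombrun and Vemuri [1], building on [2], [3], gave it a statistical justification. On a Riemannian symmetric space $\mathcal M$ of non-positive curvature, with distance $d$ and volume $dv$, they studied the

$$\text{Gaussian density:}\qquad p_1(y|\theta)=Z(\sigma)^{-1}\exp\left[-d^2(y,\theta)/2\sigma^2\right].\tag{1}$$

They showed that the barycentre $\hat x$ of independent observations $x=(x_1,\dots,x_N)$ is the maximum likelihood estimate of $\theta$, and that it is consistent and asymptotically normal. Chen [4] later established the optimality of its rate of convergence.

These results do not say which estimator should be preferred for a given $N$. Let $\sigma$ be known, put $p(x|\theta)=\prod_i p_1(x_i|\theta)$, and measure an estimator $\delta:\mathcal M^N\to\mathcal M$ by its

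$$\text{risk function:}\qquad R(\theta,\delta)=E_\theta\,d^2(\theta,\delta(x)).\tag{2}$$

An estimator is *minimax* if it minimises $\sup_\theta R(\theta,\delta)$. It is *admissible* if no estimator has a risk which is nowhere larger and somewhere smaller. Natural candidates are obtained from a prior measure $\pi$, through the

$$\text{posterior barycentre:}\qquad \delta_\pi(x)=\operatorname{argmin}_{y}\int d^2(\theta,y)\,p(x|\theta)\,\pi(d\theta).\tag{3}$$

The prior is *proper* if its mass is finite. It is *radial* if it is invariant under the stabiliser $H$ of an origin $o$.

In Euclidean space the situation is classical. The sample mean is minimax, but is inadmissible from dimension three on [5], [6]. Strawderman showed that a proper radial prior with minimax posterior mean exists exactly from dimension five on [7], [8].

Less is known in curved spaces. Shrinkage of barycentres has been studied for the flat log-Euclidean metric [9], and for Abelian or compact groups [10]. McCormack and Hoff proved a Stein effect in Hadamard spaces as the number of means tends to infinity [11], and identified the best estimator equivariant under all isometries [12]. Komaki obtained large-sample improvements in prediction from superharmonic priors [13]. None of these works gives an admissible minimax estimator for the model (1) on a curved space of non-positive curvature.

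The present paper shows that the part played by the dimension in Strawderman's theorem is taken over by the

$$\text{dimension at infinity:}\qquad \nu=\operatorname{rank}(\mathcal M)+2\times\#\{\text{indivisible positive roots}\}.\tag{4}$$

Here the rank includes the Euclidean factor. This number is known from the long-time behaviour of the heat kernel [14].

**Theorem.** *Let $\mathcal M$ be a simply connected, non-Euclidean symmetric space of non-positive curvature. Let $\sigma>0$ and $N\ge2$.*

*(i) The posterior barycentre $\delta_\lambda$ of the explicit prior (6) is minimax, with constant risk $R_*$. The barycentre $\hat x$ has a constant risk strictly greater than $R_*$.*

*(ii) Let $\pi_0$ be a radial probability distribution with finite second moment. Up to null sets, exactly one minimax estimator minimises $\int R(\theta,\delta)\,\pi_0(d\theta)$. It is admissible, it improves on $\delta_\lambda$, and it equals $\delta_\pi$ for a radial prior $\pi\ge\pi_0$.*

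*(iii) If $\nu\ge5$, this prior $\pi$ can be chosen proper.*

*(iv) If $\nu=3$, that is, if $\mathcal M$ has rank one, then no proper radial prior has a minimax posterior barycentre.*

After the background of Section II, the proof is organised as follows.

— **In Section III:** Proposition 2 proves (i). Proposition 3 shows that a radial prior whose posterior barycentre resembles $\delta_\lambda$ far from the origin must itself resemble $\lambda$ there. This replaces the Euclidean formula which expresses the posterior mean as a gradient, and which is not available for (3).

— **In Section IV:** Propositions 4 and 5 compare two constants. The first is the constant in a Hardy inequality for the Bayes risk, and exceeds $4$ when $\nu\ge5$. The second is the cost of multiplying a least favourable prior by a quadratic weight, and equals $4$. Proposition 6 deduces (ii) and (iii).

— **In Section V:** Proposition 7 proves (iv).

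— **In Section VI:** the theorem is applied to the spaces of [1]. Table 1 summarises the outcome.

**Table 1: proper radial priors with minimax posterior barycentre**

| Space | $\nu$ | Existence |
|---|---|---|
| Euclidean space $\mathbb R^n$ [7], [8] | $n$ | if and only if $n\ge5$ |
| Hyperbolic spaces, any dimension | $3$ | never |
| Non-compact type, rank at least 2 | $\ge6$ | always |
| Real or complex $n\times n$ covariance matrices | $n^2$ | for $n\ge3$ |
| Toeplitz $n\times n$ covariance matrices | $3n-2$ | for $n\ge3$ |
| Block-Toeplitz, $n\times n$ blocks of size $m$ | $3m-2+(n-1)(2m^2+m)$ | for $nm\ge3$ |

Several ideas are borrowed. Part (i) adapts the use of the triangular group for Wishart matrices by James and Stein [5], together with the Hunt–Stein argument [15]. In the same Wishart setting, averaging over rotations is due to Takemura [16], and limits deep in the Weyl chamber appear in [17]. The optimisation problem in (ii) is that of Hodges and Lehmann [18] and Bickel [19]. Expanding the risk into a differential expression follows Brown [20], and the weighted argument of Section IV is modelled on Agmon's decay estimates [21]. The main contributions are (iii) and (iv).

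Two limitations should be stated. The prior in (ii) is a limit of solutions of convex minimisation problems, and is not given in closed form. Also, the existence of proper priors is left undecided for $\nu=4$, which is the product of a line with a rank-one space, and for non-radial priors when $\nu=3$.

## II. Mathematical background on Riemannian symmetric spaces

Write $\mathcal M=G/H$, where $G$ is the product of a group of translations and a connected semisimple group, and $H$ is compact and connected [22]. Let $\mathfrak g=\mathfrak h+\mathfrak p$ be the Cartan decomposition. Let $\mathfrak a\subset\mathfrak p$ be a maximal Abelian subspace, of dimension $l$, with closed Weyl chamber $\mathfrak a_+$. The half-sum of the positive roots, counted with multiplicity, is a non-zero vector $\rho\in\mathfrak a$.

It will be said that $s\to\infty$ *regularly* if $\alpha(s)\to+\infty$ for each simple root $\alpha$. The letters $C,c$ denote positive constants, which may change from line to line.

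**▶ Fact 1 (Squared distance and barycentres).** *The gradient of $\frac12d^2(\theta,\cdot)$ at $y$ is $-\mathrm{Log}_y\theta$. When $T_y\mathcal M$ is identified with $\mathfrak p$, its Hessian is*
$$\mathsf Q(\theta,y)=\phi(\operatorname{ad}\mathrm{Log}_y\theta),\qquad \phi(t)=t\coth t.$$
*Thus $\mathsf Q\ge\mathrm{Id}$, while $\mathsf Q$ and its covariant derivative in $y$ are $O(1+d(\theta,y))$. Each map $\mathrm{Log}_y$ is 1-Lipschitz. The barycentre $b$ of a probability distribution $\Pi$ satisfies Jensen's inequality for convex functions, as well as*

$$\int\mathrm{Log}_b\theta\,d\Pi=0,\qquad \int d^2(\theta,y)\,d\Pi\ge\int d^2(\theta,b)\,d\Pi+d^2(b,y).\tag{5}$$

The formula for $\mathsf Q$ comes from the Jacobi equation. The bound on its derivative holds because $\phi$ is Lipschitz, hence Lipschitz on symmetric matrices for the Hilbert–Schmidt norm. For barycentres, see [23].

Let $U$ be the nilpotent subgroup generated by the *negative* root spaces, and let $S=Ue^{\mathfrak a}$. The next fact is the Iwasawa decomposition [22].

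**▶ Fact 2 (Horospherical coordinates).** *The solvable group $S$ acts simply transitively on $\mathcal M$, so each point is uniquely $\theta=ue^{a(\theta)}o$. The map $a$ is 1-Lipschitz, and $a(g\theta)=a(go)+a(\theta)$ for $g\in S$. When $\mathcal M$ is identified with $S$, the volume $dv$ is a left Haar measure. Its image under inversion is the*

$$\text{horospherical prior:}\qquad \lambda(d\theta)=e^{-2\langle\rho,a(\theta)\rangle}dv(\theta)=du\,da.\tag{6}$$

**▶ Fact 3 (Polar coordinates at infinity).** *Each point is $\theta=he^{r(\theta)}o$, with $h\in H$ and a unique $r(\theta)\in\mathfrak a_+$, and the map $r$ is 1-Lipschitz. As $s\to\infty$ regularly,*

$$r(e^s\theta)-s\longrightarrow a(\theta)\qquad\text{locally uniformly in }\theta,\tag{7}$$

*and every element of $U$ is a limit of elements of $e^{-s}He^s$. In rank one, the error in (7) is $O(e^{Cd(o,\theta)-cs})$, and the sphere of radius $s$ has area asymptotic to $c_0e^{2\rho s}$, with $c_0>0$.*

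Indeed, $e^sue^ao=(e^sue^{-s})e^{s+a}o$, where $e^sue^{-s}$ tends to the identity, and $|r(gy)-r(y)|\le d(o,go)$ [24]. If $Y\in\mathfrak g_{-\alpha}$ has image $Y'$ under the Cartan involution, then $Y+Y'\in\mathfrak h$ and $e^{-\alpha(s)}\mathrm{Ad}(e^{-s})(Y+Y')\to Y$. The rank-one estimate is the exponential convergence of distances to a Busemann function in strictly negative curvature.

**▶ Fact 4 (Averaging over $H$).** *For every $k$, the integral $\int_H|a(he^so)-s|^k\,dh$ is bounded uniformly in $s\in\mathfrak a_+$.*

Only the semisimple factor matters. It has irreducible representations in which $H$ is orthogonal and $\mathfrak p$ symmetric, and whose highest weights $\chi$ span the same space as the roots [24, Chapter 6]. If $v$ is a unit highest weight vector, then $\chi(a(go))=\log|g^Tv|$. For $g=he^s$, this gives
$$\log|\langle v,hv\rangle|\le\chi\big(a(he^so)-s\big)\le0.$$
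The function $\langle v,hv\rangle$ is analytic and not identically zero on $H$, so its logarithm has moments of all orders.

## III. Minimax estimation for Gaussian distributions

### A. Priors and posterior barycentres

A *prior* is a non-zero positive measure $\pi$ with $\int e^{-Ld(o,\theta)}d\pi<\infty$ for some $L$. Its posterior is $\Pi^\pi_x\propto p(x|\cdot)\pi$. Put $n_\pi(y)=\int p_1(y|\theta)\,d\pi$, and

$$\mathcal K_L=\Big\{\pi:\ \int e^{-Ld(o,\theta)}d\pi\le L,\quad n_\pi(o)=1\Big\}.$$

This set is compact for vague convergence. Since inversion in $S$ preserves the distance to $o$, Fact 2 gives $n_\lambda(o)=1$.

Each $\pi\in\mathcal K_L$ gives mass at least $c$ to a fixed ball. Therefore, with $|x|=\max_id(o,x_i)$,

$$\int e^{d^2(o,\theta)/8\sigma^2}\,\Pi^\pi_x(d\theta)\le e^{C(1+|x|)^2}\qquad(\pi\in\mathcal K_L).\tag{8}$$

Hence the posterior moment of order $k$ of $d(o,\theta)$ is $O((1+|x|)^k)$, its exponential moments are $O(e^{C|x|})$, and $d(o,\delta_\pi(x))=O(1+|x|)$.

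The following continuity property will be used freely. Suppose $\pi_k\to\pi\neq0$ vaguely, with $\int e^{-Ld(o,\theta)}d\pi_k$ bounded. Since $p(x|\cdot)$ has Gaussian decay, posterior integrals of continuous functions of at most exponential growth converge, locally uniformly in $x$. By (5), so do the posterior barycentres.

A radial prior is viewed from the point $e^so$ through its normalised translate

$$\pi^s=(e^{-s})_*\pi\,/\,n_\pi(e^so),\qquad\text{for which}\qquad\delta_\pi(e^sx)=e^s\delta_{\pi^s}(x).$$

The radial counterpart of (6) is $\tilde\lambda=e^{-2\langle\rho,r(\theta)\rangle}dv$. Its posterior barycentre is denoted $\tilde\delta$. By (7), $\tilde\lambda^s\to\lambda$ as $s\to\infty$ regularly.

The densities of $\lambda$ and $\tilde\lambda$ have Lipschitz logarithms, so all their normalised translates lie in a single $\mathcal K_L$. For these two priors, the above bounds therefore hold with $x_1$ in place of $o$, and with
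$$\Delta(x)=1+\max_id(x_1,x_i)$$
in place of $1+|x|$. Under $E_\theta$, the variables $\Delta$ and $d(\theta,x_1)$ have Gaussian tails, and their laws do not depend on $\theta$.

The hypothesis $N\ge2$ enters only through the next proposition. It states that two distant observations make the posterior Euclidean. The proof is in Appendix A.

**Proposition 1 (Distant observations).** *Let $x^T=(e^{T\rho}o,\,e^{-T\rho}o,\,o,\dots,o)$. Let $\mathcal N$ be the normal distribution on $\mathfrak a$ with mean $a_0=-2\sigma^2\rho/N$ and covariance $(\sigma^2/N)\,\mathrm{Id}$. For every continuous $f$ of at most exponential growth,*
$$\lim_{T\to\infty}\int f\,d\Pi^\lambda_{x^T}=\int f(e^ao)\,\mathcal N(da).$$
*In particular, $\delta_\lambda(x^T)\to e^{a_0}o$.*

### B. The minimax risk: the role of horospheres

Elements of $S$ multiply $\lambda$ by constants. Therefore $\delta_\lambda$ is $S$-equivariant, and its risk is a constant $R_*$.

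**Proposition 2 (Minimax estimator).** *The estimator $\delta_\lambda$ is minimax, and $R(\theta,\hat x)>R_*$. Moreover, for every integrable $S$-invariant function $f(\theta,x)$,*

$$E_\theta f(\theta,x)=E_\theta\int f(\theta',x)\,\Pi_x^\lambda(d\theta').\tag{9}$$

**Proof:** let $g\in S$ satisfy $go=x_1$, and put $z=g^{-1}x$ and $\vartheta=g^{-1}\theta$. The law of $(z,\vartheta)$ does not depend on $\theta$. For $\theta=o$, one has $p(gz|o)=p(z|g^{-1}o)$, so Fact 2 shows that this law is

$$p(z|\vartheta)\,\lambda(d\vartheta)\,dv(z_2)\cdots dv(z_N).\tag{10}$$

Thus $\vartheta$ has conditional law $\Pi^\lambda_z$ given $z$, which is (9).

By (5) and (9), any $S$-equivariant estimator $\delta$ has risk at least $R_*+E_\theta d^2(\delta,\delta_\lambda)$. The barycentre $\hat x$ is equivariant and continuous, and it equals $o$ at $x^T$. By Proposition 1, it differs from $\delta_\lambda$ on a non-empty open set. Its risk therefore exceeds $R_*$.

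Since $S$ is amenable, it carries probability measures $\pi_k$ whose total variation distance to any fixed right translate tends to zero. If $\theta$ has law $\pi_k$, then $g=\theta\vartheta^{-1}$ becomes independent of $(z,\vartheta)$, in total variation, as $k\to\infty$. The loss of an arbitrary estimator is $d^2(\vartheta,g^{-1}\delta(gz))$. Hence, for each $K$,
$$\sup_\theta R(\theta,\delta)\ge E\,\inf_y\int\min\{d^2(\vartheta,y),K\}\,\Pi_z^\lambda(d\vartheta).$$
The functions of $y$ under the infimum are continuous on the one-point compactification of $\mathcal M$, and increase with $K$. So the right-hand side increases to $R_*$. ■

**▶ Remark 1:** Proposition 1, applied to $fe^{2\langle\rho,a\rangle}$, shows that the posterior barycentre for the prior $dv$ tends to $o$ at $x^T$. So the best fully equivariant estimator of [12] is not minimax either. ■

Dominated convergence also gives

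$$R(\cdot,\tilde\delta)\text{ is bounded, and }R(e^so,\tilde\delta)\to R_*\text{ as }s\to\infty\text{ regularly.}\tag{11}$$

### C. Rigidity of the horospherical prior

With $b=\delta_\lambda(x)$ and $\xi\in\mathfrak a$, define

$$Q_x=\int\mathsf Q(\theta,b)\,d\Pi_x^\lambda,\qquad \Gamma_x\xi=\int\langle\xi,a(\theta)\rangle\,\mathrm{Log}_b\theta\,d\Pi_x^\lambda,\qquad D=E_\theta\big[\Gamma_x^*Q_x^{-1}\Gamma_x\big].\tag{12}$$

By (5), adding a constant to $a(\theta)$ does not change $\Gamma_x$. Hence $Q_x$ and $\Gamma_x$ are $S$-equivariant, $\|\Gamma_x\|\le C\Delta^2$, and the symmetric operator $D$ on $\mathfrak a$ does not depend on $\theta$.

**Proposition 3 (Rigidity).** *(i) $D$ is positive definite.*

*(ii) Let $\pi_k$ be radial priors, and let $s_k\to\infty$ regularly, with $\pi_k^{s_k}\in\mathcal K_L$. Suppose the functions $x\mapsto d(\delta_{\pi_k}(e^{s_k}x),\tilde\delta(e^{s_k}x))$ tend to zero in $L^2$ on compact sets. Then $\pi_k^{s_k}\to\lambda$.*

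**Proof:** first, let $f$ be a continuous function on $\mathfrak a$, of at most exponential growth, such that

$$\int f(a(\theta))\,\mathrm{Log}_{\delta_\lambda(x)}\theta\;\Pi_x^\lambda(d\theta)=0\qquad\text{for all }x.\tag{13}$$

Take $x=e^{a'}x^T$ and let $T\to\infty$. Equivariance and Proposition 1 give $\int f(a'+a)(a-a_0)\,\mathcal N(da)=0$ for all $a'$. This says that a Gaussian convolution of $f$ has zero gradient. By uniqueness of Laplace transforms, $f$ is constant.

If $\langle\xi,D\xi\rangle=0$, then $\Gamma_x\xi=0$ for all $x$, by continuity. So $f=\langle\xi,\cdot\rangle$ satisfies (13), and $\xi=0$. This proves (i).

For (ii), let $\pi$ be a limit point of $\pi_k^{s_k}$. The hypothesis gives $\delta_\pi=\delta_\lambda$. Each $\pi_k^{s_k}$ is invariant under $e^{-s_k}He^{s_k}$, so $\pi$ is $U$-invariant by Fact 3. Thus $\pi=du\,\mu(da)$, where $\mu$ has at most exponential growth.

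The identity $\int\mathrm{Log}_{\delta_\lambda(x)}\theta\;p(x|\theta)\,d\pi=0$, for all $x$, is linear in $\mu$. By equivariance, it also holds for every translate of $\mu$. So the convolution of $\mu$ with any continuous compactly supported function satisfies (13), and is constant. Hence $\mu$ is a multiple of Lebesgue measure. Since $n_\pi(o)=1$, it follows that $\pi=\lambda$. ■

## IV. Admissible minimax estimators and proper priors

For a finite measure $\pi$, of mass $|\pi|$, define the

$$\text{gain over the minimax risk:}\qquad\mathcal E(\pi)=\sup_\delta\int\big(R_*-R(\theta,\delta)\big)\,\pi(d\theta).\tag{14}$$

The supremum is attained at $\delta_\pi$. The gain is non-negative and homogeneous of degree one in $\pi$. In this section, $\mathfrak a$ is equipped with the second Euclidean norm $\|a\|^2=\langle a,D^{-1}a\rangle$, whose Laplacian is $\mathcal L=\operatorname{div}D\nabla$.

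### A. Hardy inequalities

**Proposition 4 (Lower bounds for the gain).** *The following hold for all finite radial measures $\pi$.*

*(i) For each simple root $\alpha$, $\ \mathcal E(\pi)\ge c\int(1+\alpha(r(\theta)))^{-2}\,d\pi$.*

*(ii) If $\nu\ge5$, there exist $\kappa>4$ and $T_0\ge1$, independent of $\pi$, such that*

$$\mathcal E(\pi)\ge\kappa\int\tau^{-2}\,d\pi,\qquad\text{where }\ \tau(\theta)=T_0+\|r(\theta)\|.\tag{15}$$

**Proof:** let $\Omega$ be either a half-space $\{\alpha>0\}$ or a wedge $\{\alpha>0,\alpha'>0\}$, where $\alpha\neq\alpha'$ are simple roots. Its closure contains $\mathfrak a_+$. Let $w(a)$ be the distance, for $\|\cdot\|$, from $a$ to the complement of $\Omega$.

The cone $\Omega$ carries a positive $\mathcal L$-harmonic function $\psi$, homogeneous of some degree $\gamma$. For the half-space, $\psi=\alpha$ and $\gamma=1$. For the wedge, $\psi=\operatorname{Im}z^\gamma$, in a complex coordinate $z$ on the plane orthogonal to the edge. Here $\gamma>1$, since the opening of the wedge is less than a straight angle. In both cases $|\nabla\log\psi|\ge c/w$, and $|\nabla^j\log\psi|\le C_jw^{-j}$ for $j\ge1$.

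Fix $0<q<1$, and put $\beta=(l-2)/2+q\gamma$ and $F=\psi^q\|a\|^{-\beta}$. Euler's identity for $\psi$ gives

$$P:=-4\,\frac{\mathcal LF}{F}=4q(1-q)\,\langle\nabla\log\psi,D\nabla\log\psi\rangle+\frac{4\beta^2}{\|a\|^2}\ \ge\ \frac c{w^2}.\tag{16}$$

Let $X=2\nabla\log F$ where $w\ge1$, and $X=0$ elsewhere. This field is bounded. Where $w>1$, it satisfies
$$|\nabla^jX|\le C_jw^{-1-j},\qquad 2\operatorname{div}(DX)+\langle X,DX\rangle=-P.$$
For $T\ge1$, and with $b=\delta_\lambda(x)$, consider the estimator
$$\delta(x)=\mathrm{Exp}_b(v),\qquad v=Q_x^{-1}\Gamma_x\,X\big(a(x_1)+T\rho\big).$$
Its risk is bounded uniformly in $\theta$ and $T$. By Fact 1,
$$d^2(\theta,\delta)=d^2(\theta,b)-2\langle\mathrm{Log}_b\theta,v\rangle+\langle v,\mathsf Q(\theta,b)v\rangle+O\big((1+d(\theta,b)+|v|)|v|^3\big).$$

Put $A=a(\theta)+T\rho$ and $\zeta=a(\theta)-a(x_1)$, and assume $w=w(A)\ge2$. Treating the cases $\|\zeta\|<w/2$ and $\|\zeta\|\ge w/2$ separately gives
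$$X(A-\zeta)=X(A)-\sum_j\zeta_j\,\partial_jX(A)+O\big((1+|\zeta|)^4w^{-3}\big).$$
Insert this into the expansion of the loss, and take expectations using (9). In the linear term, $X(A)$ contributes zero by (5), and the derivatives contribute $2\operatorname{div}(DX)$. The quadratic term contributes $\langle X,DX\rangle$. Thus
$$R(\theta,\delta)=R_*-P(A)+O(w(A)^{-3}).$$

Now average over $\theta=he^so$, with $h\in H$ and $s\in\mathfrak a_+$. Note that $w(s+T\rho)\ge cT$. By Fact 4, $A-(s+T\rho)$ has bounded moments. Since $|\nabla P|\le Cw^{-3}$, the same distinction of cases gives, for large $T$,
$$\int_HR(he^so,\delta)\,dh=R_*-P(s+T\rho)+O\big(w(s+T\rho)^{-3}\big)\le R_*-(1-C/T)\,P(s+T\rho).$$
By (14), it follows that $\mathcal E(\pi)\ge(1-C/T)\int P(r(\theta)+T\rho)\,d\pi$. With $\Omega$ a half-space, this is (i).

Let $\nu\ge5$. If there is only one simple root, then $\nu=l+2$, so $l\ge3$, and the half-space is used. Otherwise $l\ge2$, and a wedge is used. Either way $(l-2)/2+\gamma>1$, so $\beta>1$ for $q$ close to $1$. Then (16) gives (ii), with $\kappa=4\beta^2(1-C/T)$, $T_0=T\|\rho\|$ and $T$ large. ■

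**▶ Remark 2:** the estimator just constructed may be poor when $a(\theta)$ is far outside $\Omega$. By Fact 4, a radial prior hardly sees such points. This is how curvature raises the Euclidean constant $(l-2)^2$ to $(l-2+2\gamma)^2$. ■

### B. Least favourable sequences of priors

Keep the weight $\tau$ of (15). For a finite measure $\pi$ with finite second moment, let $J(\pi)$ be the excess risk, under the prior $\tau^2\pi$, of the estimator designed for $\pi$. That is,

$$\mathcal E(\tau^2\pi)=\int\tau^2\,\big(R_*-R(\theta,\delta_\pi)\big)\,d\pi+J(\pi).\tag{17}$$

**Proposition 5 (Cost of the weight).** *Let $\pi_k$ be radial probability distributions with finite second moments, such that $\mathcal E(\pi_k)\to0$. Then $J(\pi_k)\to4$.*

**Proof:** draw $\theta$ from $\pi_k$. Then draw $x$ and one extra observation $x_0$ from (1). The extra observation is not given to the estimator, and serves only to choose a point of view. Denote expectation under this joint law by $\mathbb E$.

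Put $b=\delta_{\pi_k}(x)$, $\Pi=\Pi_x^{\pi_k}$, and $F_k(y)=\int\tau^2(\theta)\,d^2(\theta,y)\,d\Pi$. Then $J(\pi_k)=\mathbb E\,j_k(x)$, where $j_k=F_k(b)-\min F_k$. Strong convexity and (5) give
$$j_k\le\Big|\int(\tau^2(\theta)-\tau^2(b))\,\mathrm{Log}_b\theta\,d\Pi\Big|^2\Big/\int\tau^2d\Pi.$$
Since $\tau$ is Lipschitz, $|\tau^2(\theta)-\tau^2(b)|\le Cd(\theta,b)(\tau(\theta)+d(\theta,b))$. Using $\tau\ge1$, and the inequalities of Cauchy–Schwarz and Jensen,

$$0\le j_k\le C\int\big(1+d^6(\theta,x_1)\big)\,d\Pi.\tag{18}$$

So $\mathbb Ej_k^2$ is bounded. Put $J_k(s)=\mathbb E[\,j_k\,|\,x_0=e^so]$. By $H$-invariance, it is enough to prove that $J_k(r(x_0))\to4$ in probability. Three observations are needed.

(a) By Proposition 4(i), and since $|r(x_0)-r(\theta)|\le d(x_0,\theta)$, the vector $r(x_0)$ tends to infinity regularly, in probability.

(b) The density of $x_0$ is $n_{\pi_k}$. By Markov's inequality, the probability that $\pi_k^{r(x_0)}\notin\mathcal K_L$ is at most $L^{-1}\int e^{-Ld(o,y)}dv(y)$. This tends to zero as $L\to\infty$, uniformly in $k$.

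(c) By (5), (11) and Proposition 4(i),
$$\mathbb E\,d^2(\delta_{\pi_k},\tilde\delta)\le\int R(\theta,\tilde\delta)\,d\pi_k-R_*+\mathcal E(\pi_k)\longrightarrow0.$$

Suppose the convergence in probability fails. By (a)–(c), along a subsequence there exist $L$ and points $s_k\to\infty$ regularly, such that $J_k(s_k)$ stays away from $4$, while
$$\pi_k^{s_k}\in\mathcal K_L,\qquad\mathbb E[\,d^2(\delta_{\pi_k},\tilde\delta)\,|\,x_0=e^{s_k}o]\to0.$$
Given $x_0=e^{s_k}o$, the density of $e^{-s_k}x$ is $\int p(\cdot|\theta)\,p_1(o|\theta)\,\pi_k^{s_k}(d\theta)$. Uniformly in $k$, this is bounded below on compact sets, and bounded above by $Ce^{-c|x|^2}$. So Proposition 3(ii) applies, and $\pi_k^{s_k}\to\lambda$.

Pass to a further subsequence, along which $D^{-1}s_k/\|s_k\|$ converges to some $\xi$. Then $\langle\xi,D\xi\rangle=1$. Put $\tau_k=\tau(e^{s_k}o)$, which tends to infinity. By (7),
$$\big(\tau^2(e^{s_k}\theta)-\tau_k^2\big)/\tau_k\longrightarrow2\langle\xi,a(\theta)\rangle$$
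locally uniformly, and the left-hand side is $O(1+d^2(o,\theta))$. Fix $x$, consider the data $e^{s_k}x$, and move everything back by $e^{-s_k}$. By Fact 1 and (5), uniformly for bounded $v$,
$$F_k\big(\mathrm{Exp}_b(v/\tau_k)\big)-F_k(b)\longrightarrow-4\langle\Gamma_x\xi,v\rangle+\langle v,Q_xv\rangle.$$
The left-hand side is convex along rays, so its minimum converges too. This means
$$j_k(e^{s_k}x)\to4\langle\xi,\Gamma_x^*Q_x^{-1}\Gamma_x\xi\rangle.$$
The limiting density of the data is a mixture of the densities $p(\cdot|\theta)$, and (8) and (18) justify dominated convergence. Hence $J_k(s_k)\to4\langle\xi,D\xi\rangle=4$, a contradiction. ■

### C. The best minimax estimator

**Proposition 6 (Existence and properness).** *Parts (ii) and (iii) of the Theorem hold.*

**Proof:** let $B_k$ be the closed ball with centre $o$ and radius $k$. Minimise $\mathcal E(\pi_0+\mu)$ over finite radial measures $\mu\ge0$ on $B_k$.

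By truncation, the supremum in (14) can be restricted to estimators for which $d(\delta(x),x_1)$ is bounded. These have continuous risks, so the functional is weakly lower semicontinuous. By Proposition 4(i), it tends to infinity with $|\mu|$. There is therefore a minimiser $\mu_k$. Put $\pi_k=\pi_0+\mu_k$ and $\delta_k=\delta_{\pi_k}$.

Suppose a finite measure $\omega$ and a number $m$ satisfy $\mathcal E(\pi_k+\epsilon\omega)\ge\mathcal E(\pi_k)+\epsilon m$ for all $\epsilon>0$. By (14), $\int(R_*-R(\theta,\delta_{\pi_k+\epsilon\omega}))\,d\omega\ge m$. Letting $\epsilon\to0$, Fatou's lemma gives
$$\int(R_*-R(\theta,\delta_k))\,d\omega\ge m.$$

Apply this first with $\omega$ uniform on an $H$-orbit in $B_k$, and $m=0$. Since the risk of $\delta_k$ is radial, it is at most $R_*$ on $B_k$. Apply it next with $\omega=\pi_0$ and $m=\mathcal E(\pi_k)$. This is allowed because
$$\mathcal E(\pi_k+\epsilon\pi_0)=(1+\epsilon)\,\mathcal E\big(\pi_0+\mu_k/(1+\epsilon)\big)\ge(1+\epsilon)\,\mathcal E(\pi_k).$$
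The conclusion reads $\int(R_*-R(\theta,\delta_k))\,d\mu_k\le0$. Altogether,

$$R(\cdot,\delta_k)\le R_*\ \text{ on }B_k,\qquad R(\cdot,\delta_k)=R_*\quad\mu_k\text{-almost everywhere}.\tag{19}$$

By Proposition 4(i), $\int(1+d(o,\theta))^{-2}d\pi_k\le C\mathcal E(\pi_0)$. So a subsequence of $\pi_k$ converges vaguely to a radial prior $\pi\ge\pi_0$, and $\delta_k\to\delta_\pi$ along it. By (19) and Fatou's lemma, $\delta_\pi$ is minimax.

If $\delta$ is any minimax estimator, then (14) and (19) give
$$\int(R_*-R(\theta,\delta))\,d\pi_0\le\mathcal E(\pi_k)=\int(R_*-R(\theta,\delta_k))\,d\pi_0.$$
By Fatou's lemma again, $\delta_\pi$ has the least $\pi_0$-average risk among minimax estimators. This average is less than $R_*$, since Proposition 4(i) bounds $\mathcal E(\pi_k)$ below, independently of $k$. So $\delta_\pi$ improves on $\delta_\lambda$.

If two minimisers differed on a set of positive measure, their geodesic midpoint would be minimax, with smaller average risk. This proves uniqueness. An estimator whose risk is nowhere larger than that of $\delta_\pi$ is another minimiser, so $\delta_\pi$ is admissible. This proves (ii).

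Now let $\nu\ge5$. Apply (15) to the measure $\tau^2\pi_k$, and then use (17) and (19). This gives
$$\kappa\,|\pi_k|\le\mathcal E(\tau^2\pi_k)\le R_*\int\tau^2d\pi_0+J(\pi_k).$$
Suppose $|\pi_k|\to\infty$ along a subsequence. The probability distributions $\pi_k/|\pi_k|$ have gain at most $\mathcal E(\pi_0)/|\pi_k|$, which tends to zero. By Proposition 5, $J(\pi_k)/|\pi_k|\to4$. Then $\kappa\le4$, which is false. So the masses $|\pi_k|$ are bounded, and $\pi$ is proper. ■

## V. The obstruction in rank one

Here $\mathfrak a=\mathbb R$ and $r(\theta)=d(o,\theta)$. Accordingly, $\rho$ and $D$ are positive numbers, and $\Gamma_x$ is a tangent vector.

**Proposition 7 (No proper radial prior).** *If $\mathcal M$ has rank one and $\pi$ is a radial probability distribution, then $\delta_\pi$ is not minimax.*

**Proof:** assume that $\delta=\delta_\pi$ is minimax. Put
$$\Xi(x)=\mathrm{Log}_{\tilde\delta(x)}\delta(x),\qquad V(\theta)=E_\theta|\Xi|^2.$$
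The function $V$ is radial and bounded. Define $\tilde Q_x$ and $\tilde\Gamma_x$ as in (12), with $\tilde\lambda$ and $r(\theta)$ in place of $\lambda$ and $a(\theta)$. Then $|\tilde\Gamma_x|\le C\Delta^2$. By Fact 3 and (8), after moving back by $e^{-s}$,

$$(\tilde\delta,\tilde Q,\tilde\Gamma)\text{ at }e^sx\ \text{ differs from }\ (\delta_\lambda,Q,\Gamma)\text{ at }x\ \text{ by }O(e^{C|x|-cs}).\tag{20}$$

Let $f$ and $\tilde f$ be the densities of $r(x_1)$ under the priors $\pi$ and $\tilde\lambda$. Let $\mathbb E^s$ and $\tilde{\mathbb E}^s$ be the corresponding conditional expectations given $x_1=e^so$. By Fact 3, the image of $\tilde\lambda$ under $r$ has a bounded density which tends to $c_0$, and also $\tilde f(s)\to c_0$.

*Step 1: an inequality implied by minimaxity.* By Fact 1, $d^2(\theta,\delta)\ge|\mathrm{Log}_{\tilde\delta}\theta-\Xi|^2$. By (20), $R(\theta,\tilde\delta)=R_*+O(e^{-cr(\theta)})$. Hence
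$$V(\theta)\le2E_\theta\langle\mathrm{Log}_{\tilde\delta}\theta,\Xi\rangle+Ce^{-cr(\theta)}.$$
Integrate against $\varphi(r)\tilde\lambda$, where $\varphi\ge0$ is Lipschitz with compact support. Since $\mathrm{Log}_{\tilde\delta}\theta$ has posterior mean zero under $\tilde\lambda$,

$$\int\varphi(r)V\,d\tilde\lambda\le2\int E_\theta\Big[\big(\varphi(r(\theta))-\varphi(r(x_1))\big)\langle\mathrm{Log}_{\tilde\delta}\theta,\Xi\rangle\Big]d\tilde\lambda+C\int\varphi(r)e^{-cr}d\tilde\lambda.\tag{21}$$

If $|\varphi'(s)|\le An/(n+s)^2$ with $n\ge1$, then the first term on the right is at most $CA\int n(n+r)^{-2}V^{1/2}d\tilde\lambda$ in absolute value. Take for $\varphi$ the piecewise affine cut-off which equals $1$ up to $n$ and $0$ from $2n$ on. Since $V$ is bounded, letting $n\to\infty$ gives $\int V\,d\tilde\lambda<\infty$.

Consequently $\int n(n+r)^{-2}V^{1/2}d\tilde\lambda\to0$, by Cauchy–Schwarz. Multiplying by the same cut-offs therefore extends (21) to the functions
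$$\varphi(s)=1+\frac{\Lambda s}{\Lambda+s},\qquad\Lambda\ge1.$$
Expand $\varphi(r(\theta))$ to first order around $r(x_1)$. The remainder is at most $(1+d(\theta,x_1))^5|\varphi''(r(\theta))|$, and $\int_0^\infty|\varphi''|=1$. Thus, with $C$ independent of $\Lambda$,

$$\int\varphi(r)V\,d\tilde\lambda\le2\int_0^\infty\varphi'(s)\,\tilde f(s)\,\tilde{\mathbb E}^s\langle\tilde\Gamma,\Xi\rangle\,ds+C.\tag{22}$$

*Step 2: $\pi^s\to\lambda$ as $s\to\infty$, within a fixed $\mathcal K_L$.* Since $\int V\,d\tilde\lambda<\infty$, the integral of $V(e^{s'}o)$ over $s'\in[s,s+1]$ tends to zero. So $|\Xi(e^sx)|\to0$ in $L^2$ on compact sets. It follows that there exists $s_0$ such that, for $r(\theta)\ge s_0$, the event $r(\delta)\ge r(\theta)+1$ has probability at least $c$.

Suppose $\int e^{tr}d\pi<\infty$ for all $t>0$. Jensen's inequality for the convex function $e^{tr}$, applied to the posterior, gives
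$$ce^t\int_{r\ge s_0}e^{tr}d\pi\le\int e^{tr}d\pi.$$
Letting $t\to\infty$ shows that $\pi(r\ge s_0)=0$. Then $r(\delta)\le s_0$ for all data, which is impossible.

So $\pi$ has an infinite exponential moment. Put $\omega(s)=e^{2\rho s}n_\pi(e^so)$, so that $f\sim c_0\omega$. There then exists $t>2\rho$ for which $e^{ts}\omega(s)$ is unbounded. For each $s$, let $s^*$ maximise $e^{-t|s'-s|}\omega(s')$ over $s'\ge0$. The choice of $t$ ensures that $s^*$ exists, and that $s^*\to\infty$ with $s$.

By maximality, $\omega(s')\le e^{t|s'-s^*|}\omega(s^*)$ for all $s'$. Also, $\pi$ gives mass at most $Cn_\pi(y)$ to the unit ball around any point $y$. Therefore $\pi^{s^*}$ stays in a fixed $\mathcal K_L$, and $\pi^{s^*}\to\lambda$ by Proposition 3(ii).

In particular, $\omega(s^*\pm1)/\omega(s^*)\to1$. If $|s-s^*|\ge1$ for large $s$, moving $s^*$ one unit towards $s$ would contradict maximality. So $|s-s^*|<1$ eventually, which proves the claim. It also follows that

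$$f(s+y)/f(s)\to1,\qquad f(s+y)\le Ce^{|y|}f(s)\ \ (s\ge1),\qquad\log f(s)=o(s).\tag{23}$$

*Step 3: the right-hand side of (22) is nearly a logarithmic derivative.* Fix a large $K$. Under the joint law with prior $\pi$, define
$$Y=\mathbf 1_{\{\Delta\le K\}}\langle\mathrm{Log}_{\tilde\delta}\theta,\tilde Q^{-1}\tilde\Gamma\rangle,\qquad\Phi(s)=-\mathbb E\big[\mathbf 1_{\{r(x_1)>s\}}Y\big],$$
so that $\Phi'(s)=f(s)\,\mathbb E^sY$. By (20), (9) and (5), $E_\theta Y=O(e^{-cr(\theta)})$. Therefore
$$\Phi(s)=\int f(s+y)\,\mathbb E^{s+y}\big[(\mathbf 1_{\{r(\theta)>s\}}-\mathbf 1_{\{y>0\}})Y\big]\,dy+O(e^{-cs}).$$

By Step 2, the conditional laws, moved back to $o$, converge to (10) and have uniformly Gaussian tails. The difference of indicators vanishes unless $d(\theta,x_1)\ge|y|$. Its limit, integrated over $y$, is $a(\vartheta)$. By (23) and dominated convergence,
$$\Phi(s)/f(s)\longrightarrow D_K=E_\theta\big[\mathbf 1_{\{\Delta\le K\}}\langle\Gamma,Q^{-1}\Gamma\rangle\big].$$
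Here $D_K\to D>0$ as $K\to\infty$. So $\Phi$ is eventually positive, it is integrable, and $\log\Phi(s)=o(s)$.

Next, work on the set where $x_1=e^so$ and $\Delta\le K$, and let $s\to\infty$. By Step 2, $\Xi$ tends to zero uniformly on this set, and the ratio of the conditional densities of $x$ under $\pi$ and $\tilde\lambda$ tends uniformly to $1$. Integrating the Hessian of the posterior loss from $\delta$ to $\tilde\delta$ gives
$$\int\mathrm{Log}_{\tilde\delta}\theta\,d\Pi_x^\pi=\tilde Q\,\Xi+o(|\Xi|).$$
Hence $\mathbb E^sY=\tilde{\mathbb E}^s[\mathbf 1_{\{\Delta\le K\}}\langle\tilde\Gamma,\Xi\rangle]+o(\tilde{\mathbb E}^s|\Xi|)$. Since $\mathbf 1_{\{\Delta>K\}}|\tilde\Gamma|\le C\Delta^3/K$, there exists $s_K$ such that

$$\tilde f(s)\,\tilde{\mathbb E}^s\langle\tilde\Gamma,\Xi\rangle\le c_0D_K\,(\log\Phi)'(s)+\frac CK\,\tilde f(s)\,\tilde{\mathbb E}^s\big[\Delta^3|\Xi|\big]\qquad(s\ge s_K),\tag{24}$$

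where $C$ does not depend on $K$.

*Step 4: conclusion.* Insert (24) into (22). Below, $C_K$ denotes constants which depend on $K$ but not on $\Lambda$. The range $s<s_K$ contributes at most $C_K$. The last term of (24) contributes at most
$$\frac CK\int\varphi'(r)V^{1/2}d\tilde\lambda\le\int\varphi(r)V\,d\tilde\lambda+\frac C{K^2}\int_0^\infty\frac{\varphi'^2}{\varphi}\,ds,$$
and the last integral is at most $C(1+\log\Lambda)$.

For the remaining term, integrate by parts. Using $\log\Phi\le\Lambda\Phi-\log\Lambda$ and $0\le-\varphi''\le2/\Lambda$,
$$\int_{s_K}^\infty\varphi'\,(\log\Phi)'\,ds\le C_K+2\int_{s_K}^\infty\Phi\,ds-\varphi'(s_K)\log\Lambda.$$
The finite quantity $\int\varphi(r)V\,d\tilde\lambda$ cancels from both sides of (22). What remains is
$$2c_0D_K\,\varphi'(s_K)\log\Lambda\le CK^{-2}\log\Lambda+C_K.$$
As $\Lambda\to\infty$, $\varphi'(s_K)\to1$, so $2c_0D_K\le CK^{-2}$. Letting $K\to\infty$ gives $D\le0$, contrary to Proposition 3(i). ■

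## VI. Application to spaces of structured covariance matrices

The metrics and product decompositions used here are those of [1].

**Real and complex covariance matrices.** The rank is $n$, and there are $n(n-1)/2$ positive roots, so $\nu=n^2$. If $\theta=TT^*$ is the Cholesky factorisation, the prior (6) is
$$\lambda(d\theta)=\prod_{i=1}^nT_{ii}^{-\beta(n+1-2i)}\,dv(\theta),$$
where $\beta=1$ in the real case and $\beta=2$ in the complex case.

**Toeplitz covariance matrices.** The space is the product of a line and $n-1$ Poincaré discs, so $\nu=3n-2$. In terms of the reflection coefficients $\alpha_j$, the density of $\lambda$ can be taken to be the product of Poisson kernels $\prod_j(1-|\alpha_j|^2)/|1-\alpha_j|^2$.

**Block-Toeplitz covariance matrices.** With blocks of size $m$, the space is the product of the $m\times m$ Toeplitz space and $n-1$ Siegel discs. Each Siegel disc has rank $m$ and $m^2$ positive roots, which gives the value of $\nu$ in Table 1.

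In all these cases, $\nu\ge5$ as soon as the matrices have size at least three. For example, take $\pi_0$ to be any Gaussian prior centred at a reference matrix $o$. The Theorem provides a probability distribution which contains $\pi_0$ as a mixture component of positive weight, and whose posterior barycentre is admissible and minimax. This estimator takes its values in the given space of structured matrices. Its risk is smaller than that of the structured barycentre by at least a fixed positive amount, whatever the true matrix.

## Appendix A. Proof of Proposition 1

The flat $e^{\mathfrak a}o$ is totally geodesic. So each point is uniquely $\theta=e^a\,\mathrm{Exp}_o(w)$, where $a\in\mathfrak a$ and $w\in\mathfrak p$ is orthogonal to $\mathfrak a$. In these coordinates $dv=k(w)\,da\,dw$, where $k$ is continuous, $k(0)=1$ and $k(w)\le Ce^{C|w|}$. Moreover, $|a(\theta)-a|\le|w|$. Write
$$\sum_id^2(\theta,x_i^T)=2T^2|\rho|^2+N|a|^2+q_T(a,w).$$

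All the observations lie in the flat. So $q_T(a,\cdot)$ vanishes at $w=0$, together with its differential. By Fact 1, it is convex along rays, and $q_T\ge N|w|^2$. For $|a|\le\sqrt T$ and $|w|\le1$, Fact 1 and the estimate $\phi(t)=|t|+O(1)$ give
$$q_T(a,w)=T\,B(w)+O\big(\sqrt T|w|^2+T|w|^3\big),\qquad B(w)=2\langle w,|\operatorname{ad}\rho|\,w\rangle.$$
No root vanishes on $\rho$, so $B$ is positive definite on the orthogonal complement of $\mathfrak a$. By convexity along rays, it follows that $q_T\ge cT\min(|w|^2,|w|)$ for all $w$, provided $|a|\le\sqrt T$ and $T$ is large.

Remove the constant $2T^2|\rho|^2$ from the likelihood, and substitute $w=w'/\sqrt T$ in the integral of $f\,p(x^T|\cdot)$ against $\lambda$. The substitution produces a power of $T$. The region $|a|>\sqrt T$ contributes $O(e^{-cT})$, and is therefore negligible. On the remaining region, the lower bound for $q_T$ justifies dominated convergence. Up to a factor which does not depend on $f$, the integral converges to
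$$\int f(e^ao)\,\exp\left[-\frac{N|a|^2}{2\sigma^2}-2\langle\rho,a\rangle\right]da\ \times\int e^{-B(w')/2\sigma^2}\,dw'.$$
Dividing by the same expression for $f=1$ gives the stated limit. The convergence of the barycentres follows from (5). ■
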